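# Maximally warped metrics with harmonic curvature: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derdzinski and Piccione classified the maximally warped metrics with harmonic curvature and simple Ricci spectrum. They showed that an open subset of the resulting $(2n-3)$-dimensional moduli space consists of complete irreducible metrics. We give a short proof of these results. The new observation is that the governing ODE preserves the joint condition "negative Ricci curvature and strictly convex level hypersurfaces". A single inequality, $u'\ge -Hu$, then replaces the stability analysis of the original proof.

## 1. The theorem

Manifolds are connected and have dimension $n=m+1\ge3$. The indices $i,j$ run over $1,\dots,m$, and $a,b$ over $0,\dots,m$. The following notions are those of [DP].

A metric has *harmonic curvature* if $\operatorname{div}R=0$. It is *Ricci-generic* if $\operatorname{Ric}$ has $n$ distinct eigenvalues at some point.

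Call a Killing field $v\not\equiv0$ a *warping field* if $v^\flat\wedge dv^\flat=0$. Near a point where $v\ne0$, flowing a leaf of $v^\perp$ along $v$ gives
$$g=\bar g+\phi^2dx^2,\qquad v=\partial_x,\tag{1}$$
with $\bar g$ and $\phi$ independent of $x$. Conversely, $\partial_x$ is a warping field of any such metric. Let $\gamma$ be the number of lines spanned by warping fields on the universal cover.

Let $\mathcal C$ be the class of Ricci-generic $n$-manifolds with harmonic curvature that are *maximally warped*: $\gamma=n-1$, and some open subset is a warped product with nonconstant warping function. Two analytic Riemannian manifolds are *locally isometric* if they have open submanifolds that are both isometric to open submanifolds of a third analytic Riemannian manifold.

Given $h=(h_1,\dots,h_m)$ on an open interval $I$, define on $I\times\mathbb R^m$ the metric
$$g_h=dt^2+\sum_j f_j(t)^2dx_j^2,\qquad f_j'/f_j=h_j .\tag{2}$$
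It is unique up to rescaling the $x_j$. Put
$$H=\sum_jh_j,\qquad \lambda_j=h_j'+Hh_j,\qquad \lambda_0=\sum_j(h_j'+h_j^2).\tag{3}$$
A *solution* will mean a maximal solution of
$$\lambda_j'=h_j(\lambda_0-\lambda_j),\qquad j=1,\dots,m.\tag{4}$$
With $\mathbf y=-\operatorname{diag}(h_j)$, this is the equation of [DP]:
$$\ddot{\mathbf y}-(\operatorname{tr}\mathbf y+\mathbf y)\dot{\mathbf y}=(\operatorname{tr}\mathbf y^2)\mathbf y-(\operatorname{tr}\mathbf y)\mathbf y^2 .$$
A solution is *generic* if $\lambda_0,\dots,\lambda_m$ are distinct at some time. Two solutions are *equivalent* if they differ by a permutation of the components and a substitution $h(t)\mapsto\pm h(\tau\pm t)$, with the same sign in both places.

**Theorem.** *Let $n\ge3$.*

**(A)** *A Ricci-generic metric with harmonic curvature has $\gamma\le n-1$. The map $h\mapsto g_h$ induces a bijection from the equivalence classes of generic solutions onto the local-isometry types in $\mathcal C$. These types form a moduli space $\mathcal M$ of dimension $2n-3$.*

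**(B)** *A nonempty open subset of $\mathcal M$ is realized by complete, locally irreducible metrics on $\mathbb R^n$ that are not Ricci-parallel and, if $n\ge4$, not conformally flat. The subset can be chosen homeomorphic to $\mathbb R^{2n-3}$, with all its metrics having $\operatorname{Ric}<0$.*

**(C)** *Let $\xi\in\mathbb R$, $\zeta>0$ and $\mathbf 1=(1,\dots,1)$. If $(h(0),h'(0))$ is sufficiently close to $(\xi\mathbf 1,\zeta\mathbf 1)$, then the solution $h$ is defined on $\mathbb R$ and $g_h$ is complete.*

### Previous work and what is new

Except for the last sentence of (B), the theorem is due to Derdzinski and Piccione [DP, Corollary 4.2, Theorem 5.6, Remark 5.7, Theorems 7.2 and 7.3]. Theirs is the only proof I know of. To obtain completeness, they:

1. diagonalize the linearized system along a curve of equilibria;
2. remove a zero eigenvalue by restricting to a level set of the scalar curvature;
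3. construct trapping neighborhoods with a Lyapunov function;
4. perturb an explicit orbit joining two equilibria;
5. use scaling to pass to the other level sets.

Here these steps are replaced by an elementary positivity lemma (Lemma 2) and continuous dependence on initial data. The proof of (B) needs no linearization, Lyapunov function or explicit solution. It also gives more: *every* solution with $h(0)=0$ and all $h_j'(0)>0$ yields a complete metric, as do all nearby solutions (Proposition 3). The numbers $h_j'(0)$ need not be close to one another.

For (A) we keep the strategy of [DP], which is to show that the warping fields commute. A reflection and a Ricci eigenframe replace the covariant-derivative computations.

The form (4) of the Codazzi equation is not new. It occurs in the proof of [DP, Lemma 5.2], and versions of it are used for local questions in [LW, Lemma 2.6] and [Ho, Lemma 1]. Invariant regions are a familiar tool for cohomogeneity-one Einstein metrics; see, for example, [Ch].

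### Standard facts used

We use no lemma of [DP]. Besides textbook geometry and ODE theory, we use four classical facts, all of which are also quoted there.

* **(F1)** $\operatorname{div}R=0$ if and only if $\nabla\operatorname{Ric}$ is totally symmetric. In that case the scalar curvature is constant [Be, 16.4].
* **(F2)** Metrics with harmonic curvature are real-analytic in suitable coordinates [DG].
* **(F3)** On a simply connected analytic Riemannian manifold, a Killing field defined on a connected open set extends uniquely to a global analytic Killing field [No].
* **(F4)** The components of the zero set of a nontrivial Killing field are mutually isolated submanifolds of codimension at least two [Ko].

## 2. The equations

In the orthonormal frame $e_0=\partial_t$, $e_j=f_j^{-1}\partial_{x_j}$ of (2), we have
$$\nabla_{e_j}e_0=h_je_j,\qquad \nabla_{e_j}e_j=-h_je_0,\tag{5}$$
and all other $\nabla_{e_a}e_b$ vanish. The coordinate planes have sectional curvatures
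$$K_{0j}=-(h_j'+h_j^2),\qquad K_{ij}=-h_ih_j\quad(i\ne j).\tag{6}$$
Reflections in the coordinates $x_j$ are isometries, so $\operatorname{Ric}$ is diagonal in this frame. By (6), its eigenvalues are $-\lambda_0,\dots,-\lambda_m$.

By (5), the only possibly nonzero components of $\nabla\operatorname{Ric}$, up to the symmetry of $\operatorname{Ric}$, are
$$(\nabla_{e_0}\operatorname{Ric})(e_a,e_a)=-\lambda_a',\qquad(\nabla_{e_j}\operatorname{Ric})(e_0,e_j)=-h_j(\lambda_0-\lambda_j).\tag{7}$$
Hence, by (F1), **$g_h$ has harmonic curvature if and only if (4) holds.**

We take $(h,\lambda)=(h_1,\dots,h_m;\lambda_1,\dots,\lambda_m)\in\mathbb R^{2m}$ as the *state*. By (3), it is related to $(h,h')$ by a diffeomorphism. Equation (4) becomes the polynomial system
$$h_j'=\lambda_j-Hh_j,\qquad \lambda_j'=h_j\lambda_0-h_j\lambda_j,\tag{8}$$
where $\lambda_0=\sum\lambda_j-H^2+\sum h_j^2$. In particular, solutions are analytic.

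The sum $\sigma=\lambda_0+\dots+\lambda_m$ is minus the scalar curvature, so it is constant. Summing (8) over $j$ therefore gives
$$H'=\sum_j\lambda_j-H^2,\qquad \lambda_0'=\sum_jh_j\lambda_j-H\lambda_0 .\tag{9}$$

## 3. Proof of (A)

An analytic Ricci-generic metric has simple Ricci spectrum on a dense open set. By (F3) and analyticity, every germ of a warping field extends to a warping field on the universal cover. Thus harmonic curvature, Ricci-genericity and the number $\gamma$ are unchanged on passing between an analytic manifold and a connected open subset.

**Lemma 1.** *Let $N$ be simply connected, analytic and Ricci-generic. Then $\gamma\le m$. If $v_1,\dots,v_m$ are warping fields spanning distinct lines, then near any point where none of them vanishes there are coordinates in which the metric has the form (2) and $v_j=\partial_{x_j}$.*

*Proof.* Let $v_1,\dots,v_k$ be warping fields spanning distinct lines; in this proof $i,j\le k$. Work on a small connected open set where none of them vanishes and $\operatorname{Ric}$ has simple spectrum, with an orthonormal eigenframe $E_1,\dots,E_n$. Local flows of isometries preserve this frame, so every Killing field commutes with it.

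The reflection $x\mapsto-x$ in (1) is an isometry. At a fixed point its differential commutes with $\operatorname{Ric}$ and has $(-1)$-eigenspace $\mathbb Rv$. Hence each $v_j$ is a Ricci eigenvector field. No two of them have the same direction: if $v$ and $\psi v$ both commute with a frame, then $d\psi=0$. So $k\le n$, and after renumbering the frame, $v_j=f_jE_j$ for some functions $f_j$.

Now $[v_i,v_j]=v_i(f_j)E_j$ is a multiple of $E_j$. By antisymmetry it is also a multiple of $E_i$. Thus
$$[v_i,v_j]=0,\qquad g(v_i,v_j)=0\qquad(i\ne j),$$
and by analyticity these identities hold on all of $N$.

If $k=n$, the $v_j$ are the coordinate fields of a chart. Since they are Killing, the metric has constant coefficients there and is flat. This contradicts genericity, so $\gamma\le m$.

Let $k=m$. Near any point where no $v_j$ vanishes, choose a unit field $e_0$ orthogonal to all of them. The flow of each $v_j$ preserves $g$ and every $v_i$, hence also $e_0$. So $e_0,v_1,\dots,v_m$ commute and are the coordinate fields of a chart $(t,x_1,\dots,x_m)$. In this chart the metric is diagonal, independent of the $x_j$, and has $|\partial_t|=1$. This is (2). ∎

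**The bijection.** Let $h$ be a generic solution. Then $g_h$ is Ricci-generic, has harmonic curvature, and has the $m$ warping fields $\partial_{x_j}$. Since it is not flat, some $f_j$ is nonconstant. By Lemma 1 it lies in $\mathcal C$. Equivalent solutions give isometric metrics.

Conversely, let $M\in\mathcal C$. By (F2), Lemma 1 applies to its universal cover $N$. The set $N^\circ$ where no $v_j$ vanishes is connected by (F4). By Section 2, in each chart of Lemma 1 the functions
$$h_j=e_0(\log|v_j|)$$
satisfy (4), so they extend to a unique solution. It is generic because simple spectrum is dense.

Near a given point, the only choices that affect this solution are the order of the $v_j$, the sign of $e_0$, and the additive constant in $t$, where $dt=e_0^\flat$. Its equivalence class is therefore well defined and locally constant on $N^\circ$, hence constant. Denote it by $\kappa(M)$.

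Since warping fields extend, $\kappa$ is unchanged on passing to a connected open subset. So it depends only on the local-isometry type. By construction, $\kappa(g_h)$ is the class of $h$, and $M$ is locally isometric to $g_h$ for $h\in\kappa(M)$. Thus $\kappa$ is the required inverse.

**The moduli space.** Let $G\subset\mathbb R^{2m}$ be the set of states lying on generic solutions. It is open by continuous dependence on initial data. It is dense because the polynomial $\prod_{a<b}(\lambda_a-\lambda_b)$ is nonzero at
$$z_*=(0,\dots,0;\,1,2,\dots,m),\qquad\text{where }\lambda_0=\tfrac12m(m+1)>m.$$
The vector field (8) has no zero in $G$: at a zero, each $\lambda_j$ equals $0$ or $\lambda_0$, whereas $n\ge3$.

The bijection thus identifies $\mathcal M$ with the orbit space of a nowhere-vanishing vector field on the $2m$-manifold $G$, divided by the finite group generated by permutations and $(h,\lambda)\mapsto(-h,\lambda)$. In this sense, as in [DP], $\mathcal M$ has dimension $2m-1=2n-3$. This proves (A). ∎

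We give $\mathcal M$ the quotient topology. The projection $\pi:G\to\mathcal M$ is open, because the identifications are made by homeomorphisms between open sets.

## 4. Completeness

**Lemma 2 (positivity).** *If $h_1,\dots,h_m,\lambda_0,\dots,\lambda_m$ are all positive at time $t_0$, then the solution exists on $[t_0,\infty)$ and they all stay positive there.*

*Proof.* Let $[t_0,T)$ be the largest interval on which the solution exists and these functions are positive. Suppose $T<\infty$. On this interval $0<\lambda_a<\sigma$, and $H'\le\sigma$ by (9). Hence $0<h_j\le H\le C$ for some constant $C$. The state is bounded, so the solution extends past $T$.

Drop the first term, which is positive, from the formulas (8) and (9) for $h_j'$, $\lambda_j'$ and $\lambda_0'$. This shows that each of our $2m+1$ functions $u$ satisfies
$$u'\ge-Hu\ge-Cu\qquad\text{on }[t_0,T).$$
Thus $u(T)\ge u(t_0)e^{-C(T-t_0)}>0$, contradicting the choice of $T$. ∎

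**Proposition 3.** *Let $z=(0,\dots,0;c_1,\dots,c_m)$ with all $c_j>0$. There is an open ball $B$ centered at $z$ such that every solution with initial state in $B$ is defined on $\mathbb R$ and gives a complete metric with $\operatorname{Ric}<0$. Along each of these solutions, $H$ has exactly one zero, and $H'>0$ there.*

*Proof.* At $z$ we have $h_j'=\lambda_j=c_j>0$ and $\lambda_0=\sum c_j>0$. So for some $\varepsilon>0$, the solution starting at $z$ satisfies
$$\lambda_a>0\ \text{ and }\ h_j'>0\ \text{ on }[-\varepsilon,\varepsilon],\qquad h_j(-\varepsilon)<0<h_j(\varepsilon).$$
These strict inequalities persist for all initial states in a small ball $B$ about $z$.

Apply Lemma 2 at time $\varepsilon$ to $h(t)$ and to the reversed solution $-h(-t)$, whose $\lambda_a$ are $\lambda_a(-t)$. It follows that $h$ is defined on $\mathbb R$, all $\lambda_a$ are positive, and $\pm h_j(t)>0$ for $\pm t\ge\varepsilon$. This gives the assertions about $\operatorname{Ric}$ and $H$.

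Each $f_j$ decreases for $t\le-\varepsilon$ and increases for $t\ge\varepsilon$, so it has a positive minimum. Hence $g_h$ is bounded below by a positive multiple of the Euclidean metric of $\mathbb R^n$, and is complete. ∎

## 5. Proofs of (B) and (C)

**Proof of (B).** Apply Proposition 3 to $z_*$. At $z_*$ we have
$$\lambda_1<\dots<\lambda_m<\lambda_0\qquad\text{and, if }n\ge4,\qquad K_{01}+K_{23}\ne K_{02}+K_{13}.\tag{10}$$
Indeed, by (6) the last two sums are $-1$ and $-2$. Shrink $B$ so that (10) holds on $B$. Then $B\subset G$, and $\pi(B)$ is a nonempty open subset of $\mathcal M$, realized by complete metrics with $\operatorname{Ric}<0$.

Let $g_h$ be one of these metrics. By analyticity, there is a dense open set on which the $\lambda_a$ are distinct and all $h_j\ne0$.

* *It is not Ricci-parallel*, by (7).
* *It is locally irreducible.* Suppose a small open part of that dense set were a Riemannian product. The simple Ricci eigenvector $e_0$ would lie in one of the two parallel factor distributions. So would every $e_j=h_j^{-1}\nabla_{e_j}e_0$, and the other factor would be trivial.
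* *It is not conformally flat if $n\ge4$.* Vanishing of the Weyl tensor gives $K_{ab}=A(e_a,e_a)+A(e_b,e_b)$, where $A$ is the Schouten tensor. This contradicts (10).

This proves the statement of [DP]. For the additional claim about the topology, let
$$D=B\cap\{H=0,\ h_1>0\},$$
an open half-ball in a hyperplane of dimension $2n-3$. Suppose two solutions starting in $D$ are equivalent. Then $\tau=0$ because $H$ has only one zero, the permutation is trivial by (10), and the sign is $+$ because $h_1(0)>0$. So $\pi|_D$ is injective.

The flow is transverse to $D$, since $H'>0$ there. Hence open subsets of $D$ sweep out open subsets of $G$, and $\pi|_D$ is a homeomorphism onto an open subset of $\mathcal M$. ∎

**Proof of (C).** For $h=u\mathbf 1$, equation (4) reads $u''+nuu'=0$. Its solution with $u(0)=\xi$ and $u'(0)=\zeta$ is
$$u(t)=q\tanh\bigl(nq(t-\tau)/2\bigr),\qquad q=\sqrt{\xi^2+2\zeta/n}>|\xi|,$$
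for a suitable $\tau$. At time $\tau$ its state is $z=(0;\tfrac12nq^2\mathbf 1)$. Every solution with sufficiently close initial data exists up to time $\tau$, and its state at that time lies in the ball $B$ that Proposition 3 provides for $z$. After a translation of time, that proposition gives the claim. ∎

**Remark (why $\gamma$ counts only one-dimensional fibres).** As observed in [DP, Corollary 1.3], a Ricci-generic metric $\bar g+\phi^2\eta$ with harmonic curvature and nonconstant $\phi$ has a one-dimensional fibre. We did not need this, but it too has a short proof.

Let $X$ be lifted from the base, and let $U,V$ be orthogonal fields lifted from the fibre. The standard warped-product formulas [ON, Chapter 7] say that $\nabla_XU=\nabla_UX=(X\log\phi)U$, that $\nabla_UV$ is vertical, that the mixed Ricci components vanish, and that $\operatorname{Ric}(U,V)=\operatorname{Ric}_\eta(U,V)$. Therefore
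$$0=(\nabla_U\operatorname{Ric})(X,V)-(\nabla_X\operatorname{Ric})(U,V)=(X\log\phi)\operatorname{Ric}(U,V).$$
Where $d\phi\ne0$, the vertical space thus lies in a single Ricci eigenspace. Since simple spectrum is dense, the fibre has dimension one.
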